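\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{NaC}{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\title[Compactifications of homology 3-cells]{Intermediate Jacobians and rationality of Fano compactifications of homology 3-cells}
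\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Van de Ven question asks whether smooth contractible varieties are rational. We study it for $3$-folds which admit a smooth Fano compactification $V$, with no assumption on the Picard number or on the boundary. We prove that the intermediate Jacobian of $V$ is a product of Jacobians. It follows that $V$ is rational, with one possible exception: the blow-up of a double Veronese cone whose intermediate Jacobian is the Jacobian of a curve. We also obtain a birational obstruction for arbitrary compactifications: a factor of the intermediate Jacobian whose endomorphism ring is $\Z$ must be a Jacobian. Both results need only the vanishing of the reduced integral homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}\label{sec:intro}

All varieties in this article are complex. A \emph{homology $3$-cell} is a smooth quasi-projective 3-fold $U$ with $H_i(U,\Z)=0$ for all $i>0$. A \emph{compactification} of $U$ is a smooth projective 3-fold $V$ containing $U$ as a Zariski open subset. The two-dimensional components $D_1,\dots,D_\rho$ of $V\setminus U$ are the \emph{boundary divisors}. Their number is $B_2(V)$.

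The study of such compactifications goes back to F.\,Hirzebruch's problem on compactifications of $\C^n$ \cite{hi54}. For affine $U$ and $B_2=1$, the classification is known from work of M.\,Furushima, N.\,Nakayama, Th.\,Peternell and M.\,Schneider (see \cite{ps88,fu00,ki05}). For $B_2=2$, S.\,M\"uller-Stach \cite{ms90} studied compactifications of $\C^3$, and T.\,Kishimoto \cite{ki05} asked for all Fano compactifications of contractible affine 3-folds. Kishimoto treated the case where $K_V+D_1+D_2$ is not nef. M.\,Nagaoka \cite{na17} proved that exactly $14$ deformation classes occur when $K_V+D_1+D_2=0$; see also \cite{na19,na20}.

All the ambient spaces found by Kishimoto and Nagaoka are rational. Their hypotheses fix the classes of the boundary divisors up to a few possibilities, and the irrational Fano 3-folds are excluded with the help of this information. In \cite{na17}, for instance, this is done by estimating the Euler numbers of $D_1$, $D_2$ and $D_1\cap D_2$. In general no bound is available for the degrees or the singularities of the $D_i$. Thus the following problem has remained open even for Fano 3-folds with $B_2=2$.

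\begin{prob}\label{pr:main}
Is every compactification of a homology $3$-cell rational?
\end{prob}

For contractible $U$ this is the three-dimensional case of the generalized Van de Ven question (cf.\,\cite{vdv62,lr26}). The answer for surfaces is affirmative by R.\,V.\,Gurjar and A.\,R.\,Shastri \cite{gs89}. In dimension three, H.\,Liu and B.\,Roy \cite{lr26} showed that neither holomorphic forms nor the Artin--Mumford invariant can detect a counterexample. Here we consider the Clemens--Griffiths obstruction \cite{cg72}, which is given by the principally polarized intermediate Jacobian $J(V)$.

We write $V_d$ for a smooth del Pezzo 3-fold of degree $d$, so that $V_1$ is a double Veronese cone. Our first theorem has no hypothesis on $B_2(V)$ or on the boundary.

\begin{thm}\label{thm:main}
Let $V$ be a Fano 3-fold which is a compactification of a homology $3$-cell.
\begin{enumerate}
\item[\textup{(1)}] $J(V)$ is a product of Jacobians of curves.
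\item[\textup{(2)}] $V$ is rational, unless $V$ is the blow-up of some $V_1$ along an elliptic curve \textup{(}No.\,2-1\textup{)} and $J(V_1)$ is the Jacobian of a curve of genus $21$.
\end{enumerate}
\end{thm}

\begin{rem}
Exactly $17$ of the $105$ classes of Fano 3-folds contain irrational members. Theorem \ref{thm:main} excludes every member of $16$ of them. It also excludes a general member of No.\,2-1, because $J(V_1)$ is not a Jacobian for general $V_1$ (see the survey \cite{zh26}). We do not know a smooth $V_1$ whose intermediate Jacobian is a Jacobian, but we do not prove that there is none. This is the only point at which we fall short of solving Problem \ref{pr:main} for Fano 3-folds.
\end{rem}

Our second theorem concerns all homology $3$-cells.

\begin{thm}\label{thm:bir}
Let $Y$ be a smooth projective 3-fold which is birational to a homology $3$-cell. If $A$ is a principally polarized factor of $J(Y)$ with $\End(A)=\Z$, then $A$ is the Jacobian of a curve.
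\end{thm}

For example, let $Y$ be a smooth cubic 3-fold, a smooth quartic double solid, or a standard conic bundle over $\P^2$ with discriminant of degree at least $6$. If $\End(J(Y))=\Z$, then by Theorem \ref{thm:CG} below no smooth birational model of $Y$ is a homology $3$-cell.

The proofs replace the Euler number identity of \cite{na17} by two isomorphisms of integral Hodge structures. On a simple normal crossing compactification, the first cohomology of the boundary components is isomorphic both to the third cohomology of the 3-fold and to the first cohomology of the double curves. It therefore carries two principal polarizations, and the second one is that of a product of Jacobians. The Riemann--Hurwitz formula restricts the configuration of the irregular components so strongly that the two polarizations can be compared.

The article is organized in the following way.

In \S\ref{sec:pre}, we collect known results on abelian varieties, Fano 3-folds and surfaces.

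In \S\ref{sec:boundary}, we prove the two isomorphisms and attach a graph to the boundary. Its connected components are of two kinds, which we call rooted and closed.

In \S\ref{sec:split}, we split the intermediate Jacobian along this graph.

In \S\ref{sec:fano}, we exclude closed components on Fano 3-folds with nef boundary divisors and prove Theorem \ref{thm:main}.

In \S\ref{sec:general}, we study closed components in general and prove Theorem \ref{thm:bir}.

\begin{NaC}
Fano 3-folds are smooth. No.\,$\rho$-$n$ denotes the $n$-th class with $B_2=\rho$ in the tables of \cite{mm81}. Cohomology has integral coefficients unless stated otherwise. We also use the following notation.
\begin{itemize}
\item $B_i(X)$: the $i$-th Betti number of $X$.
\item $q(S)$: the irregularity of a resolution of a surface $S$.
\item $g(C)$: the genus of a smooth projective curve $C$.
\item $\langle\ ,\ \rangle_C$: the cup product pairing on $H^1(C)$.
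\item $f^\dagger$: the adjoint of a homomorphism $f$ with respect to given principal polarizations.
\end{itemize}
A \emph{lattice} is a free $\Z$-module of finite rank with a positive definite integral symmetric bilinear form.
\end{NaC}

\section{Preliminaries}\label{sec:pre}

\subsection{Principally polarized abelian varieties}

We identify a principally polarized abelian variety with the corresponding unimodular polarized Hodge structure of weight one. Products and factors respect the polarizations unless stated otherwise. A unimodular lattice $\Lambda$ and a curve $\Gamma$ define a principally polarized abelian variety $\Lambda\otimes J(\Gamma)$.

Let $X$ be a smooth projective 3-fold with $h^{1,0}=h^{3,0}=0$. Then $J(X)$ corresponds to the Tate twist of $H^3(X)/\mathrm{torsion}$, polarized by
\[
Q(x,y)=-\int_X x\cup y .
\]
By the Hodge--Riemann relations, $\sqrt{-1}\,Q(x,\ol x)>0$ for $0\neq x\in H^{2,1}(X)$.

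\begin{thm}[cf.\,{\cite[\S3]{cg72}}, \cite{ou73}]\label{thm:ppav}
\begin{enumerate}\item[]
\item[\textup{(1)}] A principally polarized abelian variety is the product of its indecomposable factors, which are uniquely determined as subvarieties. Jacobians are indecomposable.
\item[\textup{(2)}] A principally polarized abelian variety of dimension at most $3$ is a product of Jacobians.
\item[\textup{(3)}] The indecomposable factors of $J(X)$ which are not Jacobians are birational invariants of $X$.
\end{enumerate}
\end{thm}

The inequality in the next proof is standard for tensor products of lattices; see \cite[Chapter 7]{kit93}.

\begin{lem}\label{lem:tensor}
If $A$ is a factor of $\Lambda\otimes J(\Gamma)$ and $\End(A)=\Z$, then $A\cong J(\Gamma)$.
\end{lem}

\begin{proof}
The pairing $f^\dagger f'\in\End(A)=\Z$ makes $M=\Hom(A,J(\Gamma))$ a lattice. The inclusion of $A$ is a vector of norm one in $\Lambda\otimes M$. Write it as $\sum_{i=1}^s a_i\otimes f_i$, where the $a_i\in\Lambda$ are linearly independent and so are the $f_i\in M$. Let $G$ and $G'$ be their Gram matrices. Then
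\[
1=\mathrm{tr}(GG')\geq s(\det G\det G')^{1/s}\geq s .
\]
Hence $s=1$ and $f_1^\dagger f_1=1$. Thus $A$ is a factor of $J(\Gamma)$, which is indecomposable.
\end{proof}

\subsection{Irrational Fano 3-folds}

\begin{thm}[cf.\,\cite{mm81}, {\cite[Chapter 12]{ip99}}]\label{thm:list}
A Fano 3-fold $V$ is rational unless it is one of the following.
\begin{enumerate}
\item[\textup{(a)}] $V_1$, $V_2$ or $V_3$. Here $h^{1,2}=21,10,5$ respectively.
\item[\textup{(b)}] A Fano 3-fold with $B_2=1$, index one and genus $2,3,4,5,6$ or $8$. Here $h^{1,2}=52,30,20,14,10,5$ respectively, and $|-K_V|$ is base point free. In genus $8$, $V$ is birational to some $V_3$.
\item[\textup{(c)}] No.\,2-1, 2-3, 2-5 or 2-11. These are blow-ups of $V_1$, $V_2$, $V_3$ along an elliptic curve and of $V_3$ along a line.
\item[\textup{(d)}] No.\,2-2, 2-6, 2-8 or 3-1. The first three are standard conic bundles over $\P^2$ with discriminant of degree $8,6,6$. The last is a standard conic bundle over $\P^1\times\P^1$ with discriminant of bidegree $(4,4)$.
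\end{enumerate}
In \textup{(c)} and \textup{(d)} we have $h^{1,2}\geq5$. The only birational extremal contractions in these cases are the blow-downs in \textup{(c)} and the contraction of No.\,2-8 onto a singular quartic double solid. Each of them is a morphism $\varphi\colon V\to W$ with exceptional divisor $E$, where $-K_W\sim 2H_W$ for an ample Cartier divisor $H_W$, $\Pic V=\Z\varphi^*H_W\oplus\Z E$ and $q(E)\leq1$.
\end{thm}

\begin{thm}\label{thm:CG}
$J(Y)$ is not a product of Jacobians in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] $Y$ is a smooth cubic 3-fold \cite{cg72}.
\item[\textup{(2)}] $Y$ is a smooth quartic double solid \cite{vo88}.
\item[\textup{(3)}] $Y$ is a standard conic bundle over $S=\P^2$ or $\P^1\times\P^1$ whose discriminant $\Delta$ satisfies $|2K_S+\Delta|\neq\emptyset$ \textup{(\cite[Th\'eor\`eme 4.9]{be77}, \cite[\S10]{sh83})}.
\end{enumerate}
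\end{thm}

\subsection{Irregular surfaces}

\begin{thm}\label{thm:surf}
\begin{enumerate}\item[]
\item[\textup{(1)}] Let $S$ be a smooth projective surface with $p_g=0$ and $q>0$. Its Albanese map is a fibration with connected fibers over a smooth curve $\Gamma$ of genus $q$ \cite[V.15, V.18]{be96}. In particular, $H^1(\Gamma)\cong H^1(S)$, and every morphism from $S$ to a curve of positive genus factors through $\Gamma$.
\item[\textup{(2)}] An integral Gorenstein del Pezzo surface $S$ has $q(S)\leq1$ \cite{hw81,re94}.
\end{enumerate}
\end{thm}

\section{Boundary divisors}\label{sec:boundary}

From now on, $V$ is a compactification of a homology $3$-cell $U$. As in \cite{vdv62}, duality gives $H_k(V,V\setminus U)\cong H^{6-k}(U)=0$ for $k\leq5$. Hence
\begin{equation}\label{eq:dual}
H_k(V\setminus U)\cong H_k(V),\quad H^k(V)\cong H^k(V\setminus U)\quad(k\leq4),\qquad H_5(V)=0 .
\end{equation}
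In particular, $H^1(V)=0$, and $D_1,\dots,D_\rho$ form a basis of $H^2(V)=\Pic V$.

\subsection{Two isomorphisms}

We choose a composition $\pi\colon X\to V$ of blow-ups along smooth irreducible centers over $V\setminus U$ such that $D=X\setminus U$ is a simple normal crossing divisor. We require that
\begin{enumerate}
\item[(M)] over the generic point of each curve in $V$, the morphism $\pi$ is the minimal log resolution of the boundary.
\end{enumerate}
To obtain $\pi$, first perform the finitely many blow-ups of curves prescribed by (M), making each center smooth beforehand by blowing up points. The boundary is then a simple normal crossing divisor over the complement of a finite subset of $V$. Now apply a log resolution which preserves the simple normal crossing locus \cite{sz94}.

Write $D=\bigcup_vS_v$. A \emph{double curve} is an irreducible component of $S_v\cap S_w$ with $v\neq w$. After ordering the components, we have the Gysin map and the difference of restrictions
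\[
\gamma\colon\bigoplus_vH^1(S_v)\to H^3(X),\qquad
\partial\colon\bigoplus_vH^1(S_v)\to\bigoplus_CH^1(C),
\]
where $C$ runs over the double curves.

\begin{lem}\label{lem:iso}
The maps $\gamma$ and $\partial$ are isomorphisms, and $p_g(S_v)=0$ for all $v$.
\end{lem}

\begin{proof}
Let $D^{(p)}$ be the disjoint union of the $(p+1)$-fold intersections of components. Consider the Mayer--Vietoris spectral sequence
\[
E_1^{p,q}=H^q(D^{(p)})\Rightarrow H^{p+q}(D).
\]
Over $\Q$ it degenerates at $E_2$ and gives the weight filtration \cite{de74}. Apply (\ref{eq:dual}) to $X$. We find that $H^1(D)=0$, that $H^2(D)$ is torsion-free and of type $(1,1)$, and that $H^3(D)$ is pure of weight $3$.

The group $\ker\partial=E_2^{0,1}$ is torsion-free of rank zero, so it vanishes. The kernel of $H^2(D)\to\bigoplus H^2(S_v)$ has weights at most one and is torsion-free, so it vanishes too. Its quotient $E_\infty^{1,1}=E_2^{1,1}$ is the cokernel of $\partial$. Hence $\partial$ is bijective. Moreover, $E_2^{0,2}\otimes\C$ contains $H^{2,0}(S_v)$, and so $p_g(S_v)=0$.

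The corresponding spectral sequence in homology gives an exact sequence
\[
0\to\bigoplus_vH_3(S_v)\to H_3(D)\to\ker\Bigl(\bigoplus_CH_2(C)\to\bigoplus_vH_2(S_v)\Bigr)\to0 .
\]
The last group is torsion-free, and its rank is that of the weight two part of $H^3(D)$, which is zero. Thus $\bigoplus H_3(S_v)\cong H_3(X)$. Under Poincar\'e duality this map is $\gamma$.
\end{proof}

In particular $h^{3,0}(X)=0$, so that $J(X)$ and $J(V)$ are principally polarized.

\begin{nota}
We call $v$ a \emph{vertex} if $q(S_v)>0$. For a vertex $v$, we use the following notation.
\begin{itemize}
\item $S_v\to\Gamma_v$: the Albanese fibration, and $g_v=g(\Gamma_v)$.
\item $\ell_v$: its general fiber, and $b_v=-(S_v\cdot\ell_v)$.
\end{itemize}
A curve in $S_v$ is \emph{horizontal} if it dominates $\Gamma_v$. A horizontal curve has positive genus. Conversely, since $\partial$ is surjective, every double curve $C$ of positive genus is horizontal in at least one of the two components containing it. We call $C$ an \emph{edge} if it is horizontal in both, and a \emph{root} at $v$ if it is horizontal only in $S_v$. We write $f_{C,v}\colon C\to\Gamma_v$ for the induced finite morphisms. The vertices and edges form a graph, possibly with multiple edges.
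\end{nota}

Put $H=\bigoplus_vH^1(\Gamma_v)$, and identify it with $H^3(X)$ by $\gamma$. The self-intersection formula gives
\[
\int_X\gamma(\alpha)\cup\gamma(\beta)=(S_v\cdot\ell_v)\langle\alpha,\beta\rangle_{\Gamma_v}
\quad\text{for }\alpha,\beta\in H^1(\Gamma_v).
\]
For classes on two distinct components, this integral is the integral of their product over the intersection. Hence $Q(\alpha,\beta)=\sum_v\langle(T\alpha)_v,\beta_v\rangle_{\Gamma_v}$, where
\begin{equation}\label{eq:T}
(T\alpha)_w=b_w\alpha_w-\sum_{v\neq w}\ \sum_{C\text{ joins }v,w}(f_{C,w})_*f_{C,v}^*\alpha_v .
\end{equation}
Since $Q$ is a principal polarization, $T$ is an automorphism of $H$. It is self-adjoint and positive for the sum of the Hodge inner products of the curves $\Gamma_v$.

A vertex $v$ is \emph{exceptional} if $S_v$ is $\pi$-exceptional. Then $\Gamma_v$ is the center of the blow-up which creates $S_v$. Let $H^{\ex}\subset H$ be the sum of the $H^1(\Gamma_v)$ over the exceptional vertices. It is a primitive submodule of $\ker\pi_*$. By the blow-up formula it has the same rank as $\ker\pi_*$, so the two are equal. Therefore
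\begin{equation}\label{eq:ex}
H=\pi^*H^3(V)\perp H^{\ex},\qquad h^{1,2}(V)=\sum_{i=1}^{\rho}q(D_i).
\end{equation}

\subsection{The graph of irregular components}

For a set $L$ of vertices, let $E(L)$ consist of the roots at vertices of $L$ and the edges with both ends in $L$. By Lemma \ref{lem:iso}, the map
\[
\partial_L\colon\bigoplus_{v\in L}H^1(\Gamma_v)\to\bigoplus_{C\in E(L)}H^1(C)
\]
is surjective. Hence
\[
e(L)=\sum_{v\in L}g_v-\sum_{C\in E(L)}g(C)\geq0 .
\]
We say that $L$ is \emph{saturated} if $e(L)=0$, that is, if $\partial_L$ is bijective. The empty set and the connected components of the graph are saturated.

\begin{lem}\label{lem:grow}
Let $L$ be saturated and let $w\notin L$ be a vertex with $E(L\cup\{w\})\neq E(L)$. Then $E(L\cup\{w\})\setminus E(L)$ consists of one curve $C$, the map $f_{C,w}$ is an isomorphism, and $L\cup\{w\}$ is saturated.
\end{lem}

\begin{proof}
Since $\partial_L$ is injective and $\partial_{L\cup\{w\}}$ is surjective, $H^1(\Gamma_w)$ surjects onto the sum of the $H^1(C)$ over the new curves $C$. Each of them has genus at least $g_w$. Thus there is only one, and $f_{C,w}^*$ is bijective. It multiplies a unimodular pairing by $\deg f_{C,w}$, so this degree is one.
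\end{proof}

\begin{defi}
A connected component $K$ of the graph is \emph{rooted} if there is a root at one of its vertices, and \emph{closed} otherwise. The \emph{core} of a closed component $K$ is a minimal non-empty saturated subset $K_0\subset K$. A vertex which lies in no core is \emph{outer}.
\end{defi}

A core is connected, and it is unique by Lemma \ref{lem:negative} (1) below. Note that if $K$ is closed and $w\in K$, then every component of $D$ other than $S_w$ which meets $\ell_w$ is a neighbor of $w$ in $K$.

Apply Lemma \ref{lem:grow} repeatedly, starting from the empty set in a rooted component and from the core in a closed one. Each outer vertex $w$ receives a distinguished curve $C_w\cong\Gamma_w$. It is either a root, or an edge joining $w$ to an earlier vertex $p(w)$, the \emph{parent} of $w$. In the second case we obtain a finite morphism $\Gamma_w\to\Gamma_{p(w)}$. Every root, and every edge not belonging to a core, is of the form $C_w$. Thus a rooted component is a tree with one root, and a closed component consists of its core with trees attached.

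\begin{lem}\label{lem:core}
A core $K_0$ has one of the following forms.
\begin{enumerate}
\item[\textup{(I)}] It is a cycle, and all its vertices and edges have the same genus $g$.
\item[\textup{(II)}] It is a path whose two end vertices have the same genus $g$. All its edges and inner vertices are identified, by the maps $f_{C,v}$, with one curve of genus $2g$.
\end{enumerate}
In particular, $\sum_C\deg f_{C,v}\geq2$ for $v\in K_0$, where $C$ runs over the edges of $K_0$ at $v$.
\end{lem}

\begin{proof}
Suppose that $K_0$ contains a cycle with vertex set $L$. The genus of an edge is at least that of each of its ends. Since $e(L)\geq0$, all genera along the cycle are equal and $E(L)$ contains no other edge. Hence $L$ is saturated and $L=K_0$.

Suppose that $K_0$ is a tree. It has at least two vertices. Let $v$ be a leaf and $C$ its edge. The map $f_{C,v}$ is not an isomorphism, since otherwise $K_0\setminus\{v\}$ would be saturated. As $\partial_{K_0}$ is bijective, $f_{C,v}^*$ has torsion-free cokernel. Hence $f_{C,v}$ is not an abelian \'etale cover. The Riemann--Hurwitz formula now gives $g(C)\geq2g_v$.

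Let $u\in K_0$ have the smallest genus $g$. For $v\neq u$, let $C^v$ be the edge at $v$ leading towards $u$. The equality $e(K_0)=0$ reads
\[
\sum_{v\neq u}\bigl(g(C^v)-g_v\bigr)=g .
\]
All terms are non-negative, and the term of a leaf $v$ is at least $g_v\geq g$. Hence there is exactly one leaf $u'\neq u$. It has genus $g$, its edge has genus $2g$, and the other terms vanish. Thus $K_0$ is a path from $u$ to $u'$. Exchanging $u$ and $u'$, we see that all edges and inner vertices have genus $2g\geq2$. The maps between them are therefore isomorphisms.
\end{proof}

\begin{lem}\label{lem:negative}
Let $K$ be a closed component with core $K_0$. Let $L\subset K$ be a non-empty connected subset which does not contain $K_0$.
\begin{enumerate}
\item[\textup{(1)}] $L$ is not saturated.
\item[\textup{(2)}] If $c_v>0$ for all $v\in L$, then $(\sum_{v\in L}c_vS_v\cdot\ell_w)<0$ for some $w\in L$.
\end{enumerate}
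\end{lem}

\begin{proof}
(1) We have $e(L)=e(L\cap K_0)+\sum_w g_w$, where $w$ runs over the outer vertices of $L$ whose parent is not in $L$. If $L\cap K_0\neq\emptyset$, the first term is positive by the minimality of $K_0$. Otherwise the sum is non-empty.

(2) By (1), $\ker\partial_L$ is a non-zero Hodge structure. Thus there are holomorphic $1$-forms $\alpha_v$ on $\Gamma_v$ for $v\in L$, not all zero, whose pullbacks agree on each edge of $L$. Since $L$ is connected, no $\alpha_v$ is zero. Put $\beta=(c_v\alpha_v)_{v\in L}$. For an edge $C$ joining $v,w\in L$ we have $(f_{C,w})_*f_{C,v}^*\alpha_v=(\deg f_{C,w})\alpha_w$. Hence (\ref{eq:T}) gives
\[
0<\sqrt{-1}\,Q(\beta,\ol\beta)=-\sum_{w\in L}c_w\|\alpha_w\|^2\Bigl(\sum_{v\in L}c_vS_v\cdot\ell_w\Bigr),
\]
and the assertion follows.
\end{proof}

\section{Splitting of the intermediate Jacobian}\label{sec:split}

\begin{defi}
Let $w$ be an outer vertex with $g_w\geq2$ such that $C_w$ is a root or $g_w>g_{p(w)}$. The \emph{cluster} of $w$ is the set $L$ consisting of $w$ and its descendants of genus $g_w$. The maps to the parents identify all $\Gamma_v$, $v\in L$, with one curve $\Gamma_L$.
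\end{defi}

Distinct clusters are disjoint. If $v$ lies in no cluster, then $\Gamma_v$ is elliptic or isomorphic to the curve of a vertex of a core.

\begin{prop}\label{prop:split}
There is a decomposition
\[
J(X)\cong B\times\prod_{L}\Lambda_L\otimes J(\Gamma_L),
\]
where $L$ runs over the clusters and $\Lambda_L$ is a unimodular lattice with basis indexed by $L$. As an unpolarized abelian variety, $B$ is the product of the $J(\Gamma_v)$ over the vertices lying in no cluster.
\end{prop}

\begin{proof}
We remove the clusters in order of decreasing genus. The induction uses only that $H$ is principally polarized by an operator of the form (\ref{eq:T}) with some integers $b_v$.

Let $L$ be a cluster of the largest genus, say the cluster of $w$. Every child of a vertex of $L$ lies in $L$. On $H_L=\Z^L\otimes H^1(\Gamma_L)$, the form $Q$ equals $\Lambda\otimes\langle\ ,\ \rangle_{\Gamma_L}$ for a positive definite integral matrix $\Lambda$.

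If $C_w$ is a root, put $P=H^1(\Gamma_L)$. Otherwise let $p=p(w)$, let $f\colon\Gamma_L\to\Gamma_p$ be the map to the parent, and put $P=\ker f_*$. In both cases $P\neq0$. By (\ref{eq:T}), the automorphism $T$ preserves the primitive submodule $\Z^L\otimes P$ and acts on it by $\Lambda\otimes1$. Hence $\det\Lambda=1$, and $H_L$ is an orthogonal summand of $H$.

If $C_w$ is a root, the orthogonal complement of $H_L$ is the sum of the other $H^1(\Gamma_v)$. Otherwise we obtain the complement from this sum by replacing each $\beta\in H^1(\Gamma_p)$ with
\[
\beta+(\Lambda^{-1}\mathbf{e}_w)\otimes f^*\beta ,
\]
where $\mathbf{e}_w\in\Z^L$ is the basis vector of $w$. The form on the complement is given by (\ref{eq:T}) for the graph with $L$ removed, with $b_p$ replaced by the integer $b_p-(\Lambda^{-1})_{ww}\deg f$. This completes the induction step.
\end{proof}

\begin{prop}\label{prop:three}
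Suppose that $B_2(V)\leq3$ and that there is no closed component. Then $J(V)$ is a product of at most $B_2(V)$ Jacobians.
\end{prop}

\begin{proof}
Every vertex of genus at least two now lies in a cluster. Put $H^{\geq g}=\bigoplus_{g_v\geq g}H^1(\Gamma_v)$. The preceding proof gives an orthogonal decomposition
\[
H=H_{(1)}\perp H_{(2)}\perp\cdots,\qquad H^{\geq g}=H_{(g)}\perp H^{\geq g+1}.
\]
Here $H_{(1)}$ corresponds to $B$. For $g\geq2$, the module $H_{(g)}\cong H^{\geq g}/H^{\geq g+1}$ is the orthogonal sum of the $\Lambda_L\otimes H^1(\Gamma_L)$ over the clusters of genus $g$.

By (\ref{eq:ex}) and Theorem \ref{thm:ppav} (1), $H^{\ex}$ is the sum of the $H^{\ex}\cap H_{(g)}$, and each of them is an orthogonal summand of $H_{(g)}$. In the quotient $H^{\geq g}/H^{\geq g+1}$, this summand is the image of $H^{\ex}\cap H^{\geq g}$. Thus it is the sum of the $H^1(\Gamma_v)$ over the exceptional vertices of genus $g$.

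It follows that the sublattice of $\Lambda_L$ spanned by the exceptional vertices is unimodular. Let $\Lambda_L'$ be its orthogonal complement. Then
\[
J(V)\cong B'\times\prod_L\Lambda'_L\otimes J(\Gamma_L),
\]
where $\dim B'$ is the number of $D_i$ with $q(D_i)=1$, and $\sum_L\mathrm{rank}\,\Lambda'_L$ is the number of $D_i$ with $q(D_i)\geq2$. A unimodular lattice of rank at most three has an orthonormal basis. By Theorem \ref{thm:ppav} (2), $B'$ is a product of Jacobians. This proves the assertion.
\end{proof}

\section{Exclusion of irrational Fano 3-folds}\label{sec:fano}

\subsection{Exclusion of closed components}

\begin{prop}\label{prop:noclosed}
If $V$ is a Fano 3-fold and all $D_i$ are nef, then there is no closed component.
\end{prop}

\begin{proof}
Suppose that $K$ is a closed component, with core $K_0$.

\smallskip
\noindent\emph{Step 1. The core contains a non-exceptional vertex.}

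Let $L\subset K$ be a non-empty connected set of exceptional vertices. Let $v\in L$ be the one created first, by blowing up a curve $Z$ in an intermediate 3-fold $X'$. Let $\psi\colon X\to X'$ be the induced morphism. Then $\dim\psi(S_w)\leq1$ for all $w\in L$, and $\psi(S_v)=Z$.

If $\psi(S_w)=Z$, then $S_w\to Z$ factors through $\Gamma_w$, so that every edge at $w$ dominates $Z$. By connectedness, all $S_w$ with $w\in L$ are mapped onto $Z$. The pullbacks of a non-zero class in $H^1(Z)$ define a non-zero element of $\ker\partial_L$. Hence $L$ is not saturated, and in particular $L\neq K_0$.

After renumbering, we may assume that the strict transform of $D_1$ is $S_o$ for some $o\in K_0$. Put $S=S_o$ and $\ell=\ell_o$.

\smallskip
\noindent\emph{Step 2. All vertices of $K\setminus\{o\}$ are exceptional, and}
\begin{equation}\label{eq:deg}
k:=(\pi^*D_1\cdot\ell)\geq1,\qquad(\pi^*(K_V+D_1)\cdot\ell)\leq0 .
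\end{equation}

Let $j\geq2$ and write $\pi^*D_j=\sum c_vS_v$. Then $c_o=0$. Suppose that $\{v\in K\mid c_v>0\}$ is non-empty, and let $L$ be one of its connected components. Since $K$ is closed,
\[
(\pi^*D_j\cdot\ell_w)=\Bigl(\sum_{v\in L}c_vS_v\cdot\ell_w\Bigr)\quad\text{for all }w\in L .
\]
By Lemma \ref{lem:negative} (2), this contradicts the nefness of $D_j$. Hence $\pi^*D_j$ has no component in $K$. This proves the first assertion and shows that $(\pi^*D_j\cdot\ell)=0$.

Write $-K_V\sim\sum a_iD_i$ with $a_i\in\Z$. Then $a_1k=(-\pi^*K_V\cdot\ell)>0$ and $k\geq0$. Thus $a_1,k\geq1$, which gives (\ref{eq:deg}).

\smallskip
\noindent\emph{Step 3. Every edge at $o$ dominates a curve of $\Sing D_1$ which lies in no other $D_j$.}

Let $L$ be a connected component of $K\setminus\{o\}$, and take $v$, $Z\subset X'$ and $\psi$ as in Step 1. The fiber of $\psi$ over the generic point of $Z$ is connected and is covered by the $\psi$-exceptional divisors mapped onto $Z$. These divisors are irregular, and they are connected to each other by edges dominating $Z$. Hence they all belong to $L$.

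Suppose that $Z$ lies in a boundary divisor of $X'$ other than the strict transform of $D_1$. The strict transform of that divisor in $X$ meets some $S_w$, $w\in L$, along a curve dominating $Z$. Since $K$ is closed, this curve is an edge, and so the divisor is a vertex of $L$. By Step 2 it is exceptional. It was created before $v$, a contradiction.

Thus $Z$ is the strict transform of a curve $Z_L\subset V$ which lies in no $D_j$ with $j\geq2$. The edges joining $L$ to $o$ dominate $Z_L$, so $Z_L\subset D_1$. By (M), $D_1$ is singular along $Z_L$.

\smallskip
\noindent\emph{Step 4. Each $Z_L$ is an ordinary double curve of $D_1$.}

By adjunction, $K_S\sim\pi^*(K_V+D_1)|_S-\Delta$, where $\Delta$ is supported on the intersection of $S$ with the exceptional divisors. The horizontal curves in this intersection are the edges at $o$. By Step 3 they are not contracted in $V$. Hence the coefficient $c_C$ of an edge $C$ in $\Delta$ is the conductor exponent of the corresponding branch $R$ of a general transversal section of $D_1$. This section is a singular plane curve germ, so
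\[
c_C=2\delta(R)+\sum_{R'\neq R}(R\cdot R')\geq1 .
\]
Here $\delta$ is the delta invariant and $R'$ runs over the other branches. By (\ref{eq:deg}),
\[
\sum_Cc_C\deg f_{C,o}=(\Delta\cdot\ell)\leq2-2g(\ell)\leq2 .
\]
By Lemma \ref{lem:core}, it follows that $\sum_C\deg f_{C,o}=2$ and that all $c_C$ are equal to one. Therefore the general transversal section along each $Z_L$ is a node.

By (M), each $L$ consists of a single vertex $w$, with $b_w=1$ and $\sum_C\deg f_{C,w}=2$. The coefficient of $S_w$ in $\pi^*D_1$ is two, and so $b_o=4-k$.

\smallskip
\noindent\emph{Step 5. Comparison of two determinants.}

Put $H'=\bigoplus_{w\in K\setminus\{o\}}H^1(\Gamma_w)$, and let $2g'>0$ be its rank. Let $\phi\colon H'\to H^1(\Gamma_o)$ be the sum of the maps $(f_{C,o})_*f_{C,w}^*$. On $H^1(\Gamma_o)\oplus H'$ we have
\[
T=\begin{pmatrix}4-k&-\phi\\-\phi^\dagger&1\end{pmatrix},\qquad
\partial_K^\dagger\partial_K=\begin{pmatrix}2&-\phi\\-\phi^\dagger&2\end{pmatrix}.
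\]
Both operators are positive automorphisms, so both have determinant one. From the first we see that the eigenvalues $\mu_1,\dots,\mu_{2g_o}$ of $4-k-\phi\phi^\dagger$ are positive with product one. Since $k\geq1$,
\[
\det(4-\phi\phi^\dagger)=\prod_i(\mu_i+k)\geq\prod_i2\sqrt{\mu_i}=2^{2g_o}.
\]
Hence
\[
1=\det(\partial_K^\dagger\partial_K)=2^{2g'-2g_o}\det(4-\phi\phi^\dagger)\geq2^{2g'},
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $V$ is rational, both assertions hold by Theorem \ref{thm:ppav} (3). We may therefore assume that $V$ is one of the 3-folds listed in Theorem \ref{thm:list}. In particular $B_2(V)\leq3$.

We first show that all $D_i$ are nef. This is clear if $B_2(V)=1$. Otherwise, a prime divisor which is not nef contains the locus of an extremal ray. It is therefore the exceptional divisor $E$ of one of the contractions $\varphi\colon V\to W$ in Theorem \ref{thm:list}, and $B_2(V)=2$. Suppose that $D_2=E$. Since $D_1,D_2$ form a basis of $\Pic V$, the surface $\varphi(D_1)$ belongs to $|H_W|$. It is a Gorenstein del Pezzo surface, and so $q(D_1)\leq1$ by Theorem \ref{thm:surf} (2). Then (\ref{eq:ex}) gives $5\leq h^{1,2}(V)\leq2$, a contradiction.

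By Propositions \ref{prop:noclosed} and \ref{prop:three}, $J(V)$ is a product of at most $B_2(V)$ Jacobians. This proves (1).

For (2), Theorems \ref{thm:ppav} (3) and \ref{thm:CG} now exclude the case (d), the classes No.\,2-3, 2-5 and 2-11, and the case of genus $8$ in (b).

In the case (a), $D_1$ is a Gorenstein del Pezzo surface. Hence $h^{1,2}(V)=q(D_1)\leq1$, which is false.

In the case (b) with genus $g\leq6$, we have $D_1\in|-K_V|$. A general member of $|-K_V|$ cuts out an integral curve of arithmetic genus $g$ on $D_1$. Its preimage $C$ on a resolution $S$ of $D_1$ is smooth, nef and big. Hence $H^1(S,\mathcal O_S)\to H^1(C,\mathcal O_C)$ is injective. This gives $h^{1,2}(V)=q(D_1)\leq g$, which is false as well.

Only No.\,2-1 remains. There $J(V)$ is the product of $J(V_1)$ and an elliptic curve. Since $J(V)$ is a product of at most two Jacobians, $J(V_1)$ is the Jacobian of a curve of genus $21$. \qed

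\section{Arbitrary compactifications}\label{sec:general}

In this section $V$ need not be Fano. Closed components are then not excluded, but their cores are very special.

\begin{prop}\label{prop:core}
Let $v$ be a vertex of a core, and let $A\subset J(\Gamma_v)$ be an abelian subvariety with $\End(A)=\Z$. Then $\dim A\leq2$.
\end{prop}

\begin{proof}
Let $K$ be the closed component of $v$, with core $K_0$, and let $g$ be as in Lemma \ref{lem:core}. In the case (I) with $g=1$ there is nothing to prove. In the case (II), let $C$ be the curve of genus $2g$, and let $f'\colon C\to\Gamma'$ and $f''\colon C\to\Gamma''$ be the maps to the end vertices. The bijectivity of $\partial_{K_0}$ means that
\begin{equation}\label{eq:ends}
H^1(C)=f'^*H^1(\Gamma')\oplus f''^*H^1(\Gamma'').
\end{equation}
This proves the assertion if $g\leq2$. We may thus assume that $g\geq2$ in the case (I) and $g\geq3$ in the case (II).

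\smallskip
\noindent\emph{Step 1. An automorphism $\sigma$ with $1-\sigma^*$ invertible.}

In the case (I), all maps along the cycle are isomorphisms. Going once around it gives an automorphism $\sigma$ of $C=\Gamma_v$. The bijectivity of $\partial_{K_0}$ means that $1-\sigma^*$ is invertible on $H^1(C)$.

In the case (II), the Riemann--Hurwitz formula shows that $f'$ and $f''$ have degree two. Let $\sigma'$ and $\sigma''$ be the covering involutions, and put $\sigma=\sigma'\sigma''$. By (\ref{eq:ends}) and its adjoint, the operator $\sigma'^*-\sigma''^*=f'^*f'_*-f''^*f''_*$ is invertible on $H^1(C)$. Hence so is $1-\sigma^*$.

Let $n$ be the order of $\sigma$. For every eigenvalue $\zeta$ of $\sigma^*$, the number $1-\zeta$ is a unit. Thus the order of $\zeta$ is neither $1$ nor a prime power. In particular $C/\langle\sigma\rangle\cong\P^1$ and $n\geq6$.

For a divisor $d>1$ of $n$, let $s_d$ be the number of branch points of the intermediate cover of $\P^1$ of degree $d$. Each primitive $d$-th root of unity has multiplicity $s_d-2$ in $H^1(C,\C)$. Since $g(C)>0$, we have $s_n\geq3$. For each prime $p\mid n$, the intermediate covers of $p$-power degree all have the same two branch points. Hence there are two primes $p,p'$ whose pairs of branch points differ. We conclude that both $n$ and $pp'$ occur as orders of eigenvalues, and that $s_{pp'}\leq4$.

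\smallskip
\noindent\emph{Step 2. A determinant.}

Let $\alpha\in H^1(C,\C)$ be an eigenvector of $\sigma^*$ of pure Hodge type, with eigenvalue $\zeta$. We attach classes to the vertices of $K$ as follows.
\begin{itemize}
\item In the case (I), transport $\alpha$ to each vertex of the cycle along all edges but one.
\item In the case (II), attach the two classes $\alpha$ and $\sigma'^*\alpha$ to each inner vertex of the path, and attach $f'_*\alpha$ and $f''_*\alpha$ to the two ends.
\item To an outer vertex, attach the pullbacks of the classes of its parent.
\end{itemize}
Since $\zeta\neq\zeta^{-1}$, these classes are non-zero and mutually orthogonal for the Hodge inner product. By (\ref{eq:T}), they span a $T$-invariant subspace.

Let $T_\zeta$ be the matrix of $T$ in this basis. It is indexed by the vertices of a connected graph with exactly one cycle. In the case (II), this graph is obtained from $K$ by doubling the interior of the path together with the trees attached to it. The diagonal entries are the integers $b_w$, and the edges outside the cycle contribute negative integers independent of $\zeta$. Each edge of the cycle contributes $-1$ in both directions, except for one edge which contributes $-\zeta$ and $-\zeta^{-1}$. Expanding the determinant, we get
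\[
\det T_\zeta=N-m(\zeta+\zeta^{-1}),
\]
where $N,m\in\Z$ do not depend on $\zeta$, and $m$ is the principal minor on the complement of the cycle. Since $T$ is positive, $m\geq1$. Since $T$ is an automorphism of $H$, the number $\det T_\zeta$ is a positive unit.

Put $\varepsilon=2-N/m$. Let $d$ be the order of an eigenvalue, and put $u_j=4\sin^2(\pi j/d)$ for $1\leq j<d/2$ with $\gcd(j,d)=1$. Taking norms, we obtain
\begin{equation}\label{eq:norm}
u_j>\varepsilon,\qquad\prod_jm(u_j-\varepsilon)=1,\qquad\prod_ju_j=1 .
\end{equation}
The last equality holds because $d$ is not a prime power.

\smallskip
\noindent\emph{Step 3. We have $\varepsilon>0$.}

Otherwise (\ref{eq:norm}) gives $\varepsilon=0$. Then the matrix $T_1$, obtained by substituting $1$ for $\zeta$, is singular. Delete from it the row and the column of one end of the edge carrying $\zeta$. The remaining matrix is also a principal submatrix of $T_\zeta$. It has positive eigenvalues and non-positive entries off the diagonal, so its inverse has non-negative entries. Hence some non-zero, non-negative linear combination of the rows of $T_1$ vanishes.

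In a row lying over $w\in K$, the entries in the columns lying over $w'\in K$ add up to $-(S_{w'}\cdot\ell_w)$. We therefore obtain a non-zero effective cycle $\sum_{w\in K}r_w\ell_w$ which has intersection number zero with $S_{w'}$ for all $w'\in K$. Since $K$ is closed, the same holds for the other components of $D$. These divisors together generate $\Pic X$, which contradicts the projectivity of $X$.

\smallskip
\noindent\emph{Step 4. We have $n=pp'$.}

By (\ref{eq:norm}) for $d=n$, we have $\varepsilon<4\sin^2(\pi/n)$. Thus $\varepsilon<1$ and $\varepsilon<4\pi^2/n^2$. As $m\varepsilon$ is a positive integer, $m\geq2$.

Suppose that $d=pp'<n$, so that $d\leq n/2$. The identity $\sum_{j=1}^{d-1}\sin^{-2}(\pi j/d)=(d^2-1)/3$ gives $\sum_j1/u_j<d^2/24$. Hence
\[
\varepsilon\sum_j\frac1{u_j}<\frac{\pi^2}{24}<\frac12 .
\]
By (\ref{eq:norm}),
\[
1=\prod_jm\Bigl(1-\frac{\varepsilon}{u_j}\Bigr)\geq2\Bigl(1-\varepsilon\sum_j\frac1{u_j}\Bigr)>1,
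\]
a contradiction.

\smallskip
Consequently $H^1(C,\Q)$ is a vector space of dimension $s_n-2\leq2$ over the $n$-th cyclotomic field $F$. Since $C$ covers $\Gamma_v$, the variety $A$ is isogenous to a subvariety of $J(C)$. The corresponding isotypic part of $J(C)$ is isogenous to $A^r$ for some $r\geq1$, and $F$ embeds in its endomorphism algebra $M_r(\Q)$. Hence $r\geq[F:\Q]$. On the other hand, $2r\dim A\leq2[F:\Q]$. Thus $\dim A=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bir}]
Let $U$ be a homology $3$-cell birational to $Y$, and take $X$ as in \S\ref{sec:boundary}. Then $h^{1,0}(Y)=h^{3,0}(Y)=0$, so $J(Y)$ is principally polarized. Suppose that $A$ is not a Jacobian. Since $\End(A)=\Z$, it is simple, and in particular indecomposable. By Theorem \ref{thm:ppav}, $\dim A\geq4$ and $A$ is a factor of one of the terms in Proposition \ref{prop:split}. By Lemma \ref{lem:tensor}, it must be a factor of $B$. Hence $A$ is isogenous to a subvariety of $J(\Gamma_v)$, where either $\Gamma_v$ is elliptic or $v$ is a vertex of a core. By Proposition \ref{prop:core}, $\dim A\leq2$, a contradiction.
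\end{proof}

\end{document}
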